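\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ls}{\lesssim}
\newcommand{\e}{\mathbf{e}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Err}{\mathfrak{E}}

\title[Sharp continuum limit for DNLS on a finite lattice]{The sharp rate of the continuum limit for the discrete nonlinear Schr\"odinger equation on a large finite lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We approximate the defocusing cubic nonlinear Schr\"odinger equation on $\R^2$ or $\R^3$ by its finite difference version on a cube of size $R$, with mesh size $h$ and zero boundary values. For data in any ball of $H^s\cap L^2(|x|^{2\mu}dx)$, where $s\ge1$ and $\mu>0$, we show that the largest $L^2$-error up to time $T$ is comparable to
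\[
\min\big\{1,\ h+(h^2T)^{\min\{s/4,1\}}+(T/R)^s+R^{-\mu}\big\},
\]
with no relation imposed between $h$, $R$ and $T$. This answers a question of Hong, Kwak and Yang, whose estimate requires $R\sim h^{-\alpha}$ and grows exponentially in time. The upper bound holds on every lattice domain that contains a ball of radius $3R$, and convergence holds in the energy norm for all $H^1$ data, without a weight. The proof uses no dispersive estimate for the boundary value problem. It combines a modulated energy with an interior Strichartz estimate obtained by induction on scales.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}

Throughout the paper, $d\in\{2,3\}$, $h\in(0,1]$ and $R\ge1$. Our lattice domain is any set $\Omega$ such that
\begin{equation}\label{eq:Omega}
\{x\in h\Z^d:|x|<3R\}\subset\Omega\subset h\Z^d .
\end{equation}
The main example is the interior of a finite cubic lattice,
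\begin{equation}\label{eq:cube}
\Omega=h\Z^d\cap(-\pi R,\pi R)^d .
\end{equation}
Functions on $\Omega$ are always extended by zero to $h\Z^d$. We put
\[
\nabla_hf(x)=\sum_{j=1}^d\frac{f(x+h\e_j)-f(x)}{h}\,\e_j,\qquad
\Delta_hf(x)=\sum_{j=1}^d\frac{f(x+h\e_j)+f(x-h\e_j)-2f(x)}{h^2},
\]
so that the Laplacian with zero boundary values is $\Delta_\Omega f=\mathbf 1_\Omega\Delta_hf$. With $F(u)=|u|^2u$, we compare the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
i\partial_tu+\Delta u-F(u)=0\quad\text{on }\R\times\R^d,\qquad u(0)=u_0,
\end{equation}
with the discrete NLS
\begin{equation}\label{eq:DNLS}
i\partial_tw+\Delta_\Omega w-F(w)=0\quad\text{on }\R\times\Omega,\qquad w(0)=w_0 .
\end{equation}

We pass between the two settings as in \cite{HKY}. The discretization and the linear interpolation are
\[
(d_hf)(y)=\frac1{h^d}\int_{y+[0,h)^d}f\,dx,\qquad
(\ell_hg)(x)=g(y)+(x-y)\cdot\nabla_hg(y),
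\]
where $y\in h\Z^d$ and $x\in y+[0,h)^d$. Fix a smooth $\eta:\R^d\to[0,1]$ which equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$, and set $\eta_R=\eta(\cdot/R)$. The discrete initial data will be $w_0=\eta_Rd_hu_0$.

Hong, Kwak and Yang \cite[Theorem 1.1]{HKY} proved the following for the cube \eqref{eq:cube}. If $u_0\in H^1$, $xu_0\in L^2$, the numbers $\pi/h$ and $R$ are integers, and $R\sim h^{-\alpha}$ for some $\alpha>0$, then
\begin{equation}\label{eq:HKY}
\|u(t)-\ell_hw(t)\|_{L^2(\R^d)}\le Ch^{\min\{\alpha,\frac12\}}e^{c|t|}.
\end{equation}
Their proof uses Strichartz estimates on the cube, and the relation between $R$ and $h$ keeps the loss of derivatives in these estimates small enough in three dimensions. They leave open the problem of bounding the error when $h$ and $R$ are independent. Note also that \eqref{eq:HKY} gives convergence only for $|t|\ls\log\frac1h$.

Most other work on the continuum limit concerns lattices without boundary. On infinite lattices, weak convergence was proved by Kirkpatrick, Lenzmann and Staffilani \cite{KLS}, and Ignat and Zuazua \cite{IZ1,IZ2} obtained rates for schemes that suppress the high frequencies. Hong and Yang \cite{HY1,HY2} proved the bound $Ch^{1/2}e^{c|t|}$ for $H^1$ data and the unmodified scheme. Chauleur \cite{Cha} treated higher Sobolev norms for $d\le2$, with bounds that grow at least exponentially in time. For rough data in one dimension, see \cite{KOVW,Ou}. The periodic problem is studied in \cite{HKNY} for $d=2$. On the circle, Choi \cite{Choi} has recently obtained errors of polynomial growth from the integrability of the limit equation. For the truncation of the domain in other numerical methods, see \cite{BH,ILY}. We know of no earlier improvement of \eqref{eq:HKY}.

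\subsection{Main result}

We write $L^p_h$ for the Lebesgue space on $h\Z^d$ in which every point has measure $h^d$, and $\|f\|_{H^1_h}^2=\|f\|_{L^2_h}^2+\|\nabla_hf\|_{L^2_h}^2$.

\begin{theorem}[Continuum limit]\label{thm:main}
Let $d=2,3$, $s\ge1$ and $M>0$. There is $C=C(s,M)$ with the following property. Let $h\in(0,1]$, $R\ge1$, and let $\Omega$ satisfy \eqref{eq:Omega}. Given $u_0\in H^s(\R^d)$ with $\|u_0\|_{H^1}\le M$, let $u$ solve \eqref{eq:NLS} and let $w$ solve \eqref{eq:DNLS} with $w_0=\eta_Rd_hu_0$. Then, for all $t\in\R$,
\begin{equation}\label{eq:main}
\|u(t)-\ell_hw(t)\|_{L^2(\R^d)}\le C\Big\{h+(h^2|t|)^{\min\{\frac s4,1\}}+\Big(\frac{|t|}R\Big)^s\Big\}\|u_0\|_{H^s}+C\|u_0\|_{L^2(|x|\ge\frac R2)} .
\end{equation}
The grid error $\|d_hu(t)-w(t)\|_{L^2_h}$ obeys the same bound with the first term $h$ replaced by $h^{\min\{s,2\}}$.
\end{theorem}

No term in \eqref{eq:main} can be improved. To state this, let $\|f\|_{H^{s,\mu}}=\|f\|_{H^s}+\||x|^\mu f\|_{L^2}$.

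\begin{theorem}[Optimality]\label{thm:sharp}
Let $d=2,3$, $s\ge1$ and $\mu,M>0$, let $\Omega$ be the cube \eqref{eq:cube}, and let $u,w$ be as above. For all $h\in(0,1]$, $R\ge1$ and $T>0$,
\begin{equation}\label{eq:sharp}
\sup_{\|u_0\|_{H^{s,\mu}}\le M}\ \sup_{|t|\le T}\|u(t)-\ell_hw(t)\|_{L^2}\sim\min\Big\{1,\ h+(h^2T)^{\min\{\frac s4,1\}}+\Big(\frac TR\Big)^s+\frac1{R^\mu}\Big\},
\end{equation}
with constants depending only on $s$, $\mu$ and $M$.
\end{theorem}

The data of \cite{HKY} correspond to $s=\mu=1$. For them, \eqref{eq:main} reads
\[
\|u(t)-\ell_hw(t)\|_{L^2}\ls h+h^{\frac12}|t|^{\frac14}+\frac{1+|t|}{R}.
\]
If $R\sim h^{-\alpha}$, the left side of \eqref{eq:sharp} therefore tends to zero if and only if $T=o(h^{-\min\{\alpha,2\}})$. For fixed $T$, we see that the power of $h$ in \eqref{eq:HKY} is the best possible.

Theorem \ref{thm:main} assumes no decay of $u_0$. Together with the conservation laws, it gives convergence in the energy norm for all data of finite mass and energy.

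\begin{corollary}[Convergence in the energy space]\label{cor:energy}
Fix $u_0\in H^1(\R^d)$. If $h\to0$, $R\to\infty$, $h^2T\to0$ and $T/R\to0$, then
\[
\sup_{|t|\le T}\|d_hu(t)-w(t)\|_{H^1_h}\to0
\]
for any choice of domains satisfying \eqref{eq:Omega}.
\end{corollary}

The key to these results is a Lipschitz stability estimate on $\Omega$ whose constant does not grow on the time scale $\min\{R,h^{-2}\}$. It is stated in the norms
\[
\|f\|_\delta^2=\|f\|_{L^2_h}^2+\delta^2\|\nabla_hf\|_{L^2_h}^2,\qquad Z_h=L_t^{\frac4{d-1}}L_h^{2d}.
\]

\begin{theorem}[Long-time stability]\label{thm:stab}
Let $d=2,3$ and $A\ge1$. Let $\Omega$ satisfy \eqref{eq:Omega}, and assume that
\begin{equation}\label{eq:delta}
\max\big\{h,\ (h^2T)^{\frac14},\ T/R\big\}\le\delta\le\tfrac12 .
\end{equation}
Let $w$ be any solution to \eqref{eq:DNLS}, and let $U\in C^1([0,T];L^2_h)$ be supported in $|x|\le2R$. Suppose that, on $[0,T]$,
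\begin{equation}\label{eq:A}
\|w\|_{L^\infty_tH^1_h}+\|U\|_{L^\infty_tH^1_h}+\|U\|_{Z_h}+\delta^2\|\partial_tU\|_{Z_h}\le A .
\end{equation}
Then, with $G=i\partial_tU+\Delta_hU-F(U)$,
\[
\sup_{0\le t\le T}\|w(t)-U(t)\|_\delta\le C(A)\Big\{\|w(0)-U(0)\|_\delta+\int_0^T\|G(t)\|_\delta\,dt\Big\}.
\]
\end{theorem}

\begin{remark}
$(i)$ The number $\delta$ is the shortest wavelength that the scheme follows up to time $T$. Waves of frequency $|\xi|\ll1/\delta$ are resolved by the grid, have a small phase error $h^2T|\xi|^4$, and do not reach the boundary.

$(ii)$ The data may be large. For $d=2$, the dependence of the constants on $M$ goes through Dodson's theorem \cite{Dod} and is not made explicit.

$(iii)$ We do not treat $s<1$. In that range the discrete energy is not bounded uniformly in $h$, and our argument relies on this bound.
\end{remark}

\subsection{Reduction of the proof of Theorem \ref{thm:main}}

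We remove the frequencies above $1/\delta$ from $u_0$, solve \eqref{eq:NLS} with the new data, multiply by $\eta_R$, and restrict to the lattice. The known global space-time bounds on $\R^d$ show that the resulting function $U$ is close to $u$ and almost solves \eqref{eq:DNLS}. This reduces Theorem \ref{thm:main} to Theorem \ref{thm:stab}.

For Theorem \ref{thm:stab}, we use the modulated energy method (see, e.g., \cite{Bre,LZ}). Every nonlinear term in the time derivative of the modulated mass and energy of $z=w-U$ contains a factor $U$, $\partial_tU$ or $G$. So a space-time bound for $z$ is needed only on $|x|\le2R$, away from the boundary. There we can cut off and use the flow on $h\Z^d$, treating the commutator as a source term on a short time interval, in the spirit of \cite{ST,BGT}. We use Strichartz estimates only at the frequencies where the discrete symbol is convex, as in \cite{IZ1}. The other frequencies are controlled by their smallness, an idea which also appears in \cite{KOVW,Ou}.

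The difficulty is that the cubic term for the localized function involves $z$ on a larger ball, so the estimate does not close. We resolve this by proving the same bound on all interior cylinders of radius $\rho$ and duration $4\delta\rho$, by induction on $\rho$.

\subsection{Organization of the paper}

Sections \ref{sec:R} and \ref{sec:lattice} collect estimates on $\R^d$ and on $h\Z^d$. Theorem \ref{thm:stab} is proved in Section \ref{sec:stab}, and the approximate solutions are built in Section \ref{sec:approx}. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:energy}, and Section \ref{sec:sharp} that of Theorem \ref{thm:sharp}. Implicit constants never depend on $h$, $R$, $T$, $\delta$ or $\Omega$.

\section{Nonlinear Schr\"odinger equation on the Euclidean space}\label{sec:R}

\subsection{Function spaces}

A pair $(q,r)$ is \emph{admissible} if $2\le q\le\infty$, $2\le r<\infty$ and $\frac2q+\frac dr=\frac d2$. Strichartz estimates on $\R^d$ hold for all such pairs \cite{KT}. We use the spaces
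\[
X=L^4_tL_x^{\frac{2d}{d-1}},\qquad Y=L_t^{\frac4{3-d}}L_x^{2d},\qquad Z=L_t^{\frac4{d-1}}L_x^{2d},\qquad S=L_t^{\frac83}L_x^{4d}.
\]
For $d=2$ we have $X=Y=Z=L^4_{t,x}$. For $d=3$ we have $X=L^4_tL^3_x$, $Y=L^\infty_tL^6_x$ and $Z=L^2_tL^6_x$. The exponents of $X$ and $Z$ are admissible. By H\"older's inequality,
\begin{align}
\|f_1f_2f_3f_4\|_{L^1_{t,x}}&\le\|f_1\|_X\|f_2\|_X\|f_3\|_Y\|f_4\|_Z,\label{eq:H4}\\
\|f_1f_2f_3\|_{L^1_tL^2_x}&\le\|f_1\|_S\|f_2\|_S\|f_3\|_X.\label{eq:H3}
\end{align}
The Leibniz rule and the Gagliardo--Nirenberg inequality give, for integers $j\ge0$,
\begin{equation}\label{eq:Moser}
\|\nabla^jF(f)\|_{L^p}\ls\|f\|_{L^a}^2\|\nabla^jf\|_{L^b},\qquad\tfrac1p=\tfrac2a+\tfrac1b,\quad1<p\le b<\infty .
\end{equation}

\subsection{Global space-time bounds}

Equation \eqref{eq:NLS} is globally well-posed in $H^1$, conserves mass and energy, and preserves higher regularity \cite{Caz}. We rely on the following theorem. For $d=3$ it follows from the interaction Morawetz estimate of Colliander, Keel, Staffilani, Takaoka and Tao, and for $d=2$ it is due to Dodson.

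\begin{theorem}[\cite{CKSTT,Dod}]\label{thm:scat}
Let $d=2,3$. If $\|u_0\|_{H^1}\le M$, then the solution to \eqref{eq:NLS} satisfies $\|u\|_{L^4(\R\times\R^d)}\le C(M)$.
\end{theorem}

We record its standard consequences.

\begin{lemma}\label{lem:global}
Let $u,v$ solve \eqref{eq:NLS} with data $u_0,v_0$ of $H^1$-norm at most $M$. Let $(q,r)$ be admissible and let $j\ge0$ be an integer. With constants depending on $M,j,q$, we have, globally in time,
\begin{gather}
\|\nabla^ju\|_{L^q_tL^r_x}\ls\|\nabla^ju_0\|_{L^2},\qquad\|u-v\|_{L^\infty_tL^2_x}\ls\|u_0-v_0\|_{L^2},\label{eq:g1}\\
\|\nabla^ju\|_S\ls\|\nabla^ju_0\|_{H^1},\qquad\|\nabla^jF(u)\|_{L^1_tL^2_x}\ls\|u_0\|_{H^1}^2\|\nabla^ju_0\|_{L^2}.\label{eq:g2}
\end{gather}
If $\zeta(x)$ is smooth and bounded together with its derivatives, then, on any interval $[0,T]$,
\begin{equation}\label{eq:g3}
\|\zeta u\|_X\ls\|\zeta u_0\|_{L^2}+\|[\Delta,\zeta]u\|_{L^1_tL^2_x},
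\end{equation}
with a constant depending only on $M$.
\end{lemma}

\begin{proof}
Put $b(t)=\|u(t)\|_{L^4}+\|v(t)\|_{L^4}$. Each of the functions $f=\nabla^ju$, $u-v$, $\zeta u$ solves an equation
\[
i\partial_tf+\Delta f=g_1+g_2,\qquad\|g_1(t)\|_{L^{4/3}}\ls b(t)^2\|f(t)\|_{L^4}.
\]
Here $g_2=0$ in the first two cases and $g_2=[\Delta,\zeta]u$ in the third. By Theorem \ref{thm:scat} and conservation of energy, $b$ is bounded in $L^4\cap L^\infty$, hence in $L^{8/(4-d)}$. The pair $(\frac8d,4)$ is admissible, and on any time interval
\[
\|g_1\|_{L_t^{(8/d)'}L_x^{4/3}}\ls\|b\|_{L^{8/(4-d)}}^2\|f\|_{L_t^{8/d}L^4_x}.
\]
Split $\R$ into a bounded number of intervals on which this norm of $b$ is small. Strichartz estimates, applied on one interval after another, give \eqref{eq:g1} and \eqref{eq:g3}.

The exponents of $S$ are admissible for $d=2$. For $d=3$, the pair $(\frac83,4)$ is admissible and $W^{1,4}\subset L^{12}$. This proves the first bound in \eqref{eq:g2}. The second follows because \eqref{eq:Moser} gives $\|\nabla^jF(u)\|_{L^1_tL^2_x}\ls\|u\|_S^2\|\nabla^ju\|_X$.
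\end{proof}

\subsection{Propagation of mass}

Fix a unit vector $\mathbf n$, and let $\HH_\rho=\{x:x\cdot\mathbf n>\rho\}$. For a bounded real Lipschitz function $\varphi$, we have $\frac d{dt}\|\varphi u\|_{L^2}^2=4\operatorname{Im}\int\varphi\bar u\,\nabla\varphi\cdot\nabla u\,dx$. Choosing $\varphi$ piecewise linear in $x\cdot\mathbf n$, we get, for $\gamma,t>0$,
\begin{equation}\label{eq:flux}
\|u(t)\|_{L^2(\HH_{\rho+\gamma})}\le\|u_0\|_{L^2(\HH_\rho)}+\frac2\gamma\int_0^t\|\nabla u(t')\|_{L^2(\HH_\rho)}\,dt' .
\end{equation}
We also recall the interpolation inequality on a half-space. For $0\le j\le k$, $1<p<\infty$ and, by scaling, every $\lambda>0$,
\begin{equation}\label{eq:interp}
\lambda^j\|\nabla^jf\|_{L^p(\HH_\rho)}\ls\|f\|_{L^p(\HH_\rho)}+\lambda^k\|\nabla^kf\|_{L^p(\HH_\rho)} .
\end{equation}

\begin{proposition}[Mass in a half-space]\label{prop:mass}
Let $k\ge2$ be an integer, $u_0\in H^k$ and $\|u_0\|_{H^1}\le M$. For all $\rho\in\R$ and $a,T>0$, with a constant depending on $k$ and $M$,
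\[
\sup_{0\le t\le T}\|u(t)\|_{L^2(\HH_{\rho+a})}\ls\|u_0\|_{L^2(\HH_\rho)}+(T/a)^k\|\nabla^ku_0\|_{L^2}.
\]
\end{proposition}

\begin{proof}
For $l\ge0$, let $n_l=\sup_{0\le t\le T}\|u(t)\|_{L^2(\HH_{\rho+2^{-l}a})}$. We use \eqref{eq:flux} with $\gamma=2^{-l-1}a$, followed by \eqref{eq:interp} and \eqref{eq:g1}. For every $\lambda>0$, this gives
\[
n_l\le\|u_0\|_{L^2(\HH_\rho)}+\frac{C_0T}\gamma\big(\lambda^{-1}n_{l+1}+\lambda^{k-1}\|\nabla^ku_0\|_{L^2}\big).
\]
With $\lambda=2^{k+1}C_0T/\gamma$, we obtain
\[
n_l-2^{-k-1}n_{l+1}\le\|u_0\|_{L^2(\HH_\rho)}+C2^{kl}(T/a)^k\|\nabla^ku_0\|_{L^2}.
\]
Multiply by $2^{-(k+1)l}$ and sum over $l$. The sequence $(n_l)$ is bounded, so the left side telescopes to $n_0$.
\end{proof}

\section{Preliminaries on a lattice}\label{sec:lattice}

\subsection{Basic inequalities}

We write $X_h,Y_h,Z_h$ for the lattice versions of $X,Y,Z$. They satisfy \eqref{eq:H4}. A prime denotes the space with the dual exponents. We use the real inner product $\langle f,g\rangle=\operatorname{Re}h^d\sum_xf(x)\overline{g(x)}$.

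Applying the Euclidean inequality to the piecewise multilinear interpolant of $f$, we get the discrete Gagliardo--Nirenberg inequality (see also \cite{HY1})
\begin{equation}\label{eq:GN}
\|f\|_{L^p_h}\ls\|f\|_{L^2_h}^{1-\theta}\|\nabla_hf\|_{L^2_h}^\theta,\qquad\theta=\tfrac d2-\tfrac dp,\quad2\le p\le6 .
\end{equation}
Jensen's inequality, the equivalence of norms on affine functions, and Poincar\'e's inequality, each used cell by cell, give
\begin{gather}
\|d_hf\|_{L^2_h}\le\|f\|_{L^2},\qquad\|\nabla_hd_hf\|_{L^2_h}\le\|\nabla f\|_{L^2},\label{eq:dh}\\
\|\ell_hg\|_{L^2}\sim\|g\|_{L^2_h},\qquad\|f-\ell_hd_hf\|_{L^2}\ls h\|\nabla f\|_{L^2}.\label{eq:lh}
\end{gather}
Both on $h\Z^d$ and on $\R^d$, we have the commutator identity
\begin{equation}\label{eq:comm}
[\Delta_h,\chi]f(x)=(\Delta_h\chi)(x)f(x)+\sum_{j,\pm}\frac{\chi(x\pm h\e_j)-\chi(x)}h\cdot\frac{f(x\pm h\e_j)-f(x)}h .
\end{equation}

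If $f$ and $g$ are supported in $\Omega$, then $\langle-\Delta_\Omega f,g\rangle=\langle\nabla_hf,\nabla_hg\rangle$. Thus \eqref{eq:DNLS} is an ordinary differential equation in $L^2_h$ which conserves $\|w\|_{L^2_h}$ and
\[
E_h(w)=\tfrac12\|\nabla_hw\|_{L^2_h}^2+\tfrac14\|w\|_{L^4_h}^4 .
\]
Its solutions are global, and $\|w\|_{L^\infty_tH^1_h}$ is bounded in terms of $\|w_0\|_{H^1_h}$.

\subsection{A Strichartz estimate with remainder}

\begin{lemma}\label{lem:Stri}
Let $J$ be a compact interval. If $i\partial_tf+\Delta_hf=g_1+g_2+g_3$ on $J\times h\Z^d$, then, on $J$,
\[
\|f\|_{X_h}\ls\|f\|_{L^\infty_tL^2_h}+(h^2|J|)^{\frac14}\|\nabla_hf\|_{L^\infty_tL^2_h}+\|g_1\|_{L^1_tL^2_h}+\|g_2\|_{X_h'}+\|g_3\|_{Z_h'} .
\]
\end{lemma}

\begin{proof}
Take a real $\psi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. Let $P$ be the Fourier multiplier on $h\Z^d$ with symbol $\prod_j\psi(h\xi_j)$, $\xi\in[-\frac\pi h,\frac\pi h)^d$. The kernel of $P^2e^{it\Delta_h}$ is a product of $d$ integrals
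\[
\frac1{2\pi}\int\psi(h\xi)^2\exp\Big(ix_j\xi-\frac{2it}{h^2}(1-\cos h\xi)\Big)\,d\xi .
\]
On the support, the second derivative of the phase has modulus $2|t|\cos h\xi\ge|t|$. The total variation of the amplitude does not depend on $h$. By van der Corput's lemma, $\|P^2e^{it\Delta_h}\|_{L^1_h\to L^\infty_h}\ls|t|^{-d/2}$.

By \cite[Theorem 1.2]{KT}, this decay and boundedness on $L^2_h$ imply the homogeneous and retarded Strichartz estimates for the family $Pe^{it\Delta_h}$, for all admissible pairs and uniformly in $h$. Hence Duhamel's formula bounds $\|P^2f\|_{X_h}$ as claimed.

For the other frequencies, the inclusion $\ell^2\subset\ell^{2d/(d-1)}$ and Plancherel's theorem give
\[
\|(1-P^2)f\|_{L_h^{2d/(d-1)}}\le h^{-\frac12}\|(1-P^2)f\|_{L^2_h}\ls h^{\frac12}\|\nabla_hf\|_{L^2_h}.
\]
Take the $L^4(J)$-norm to finish the proof.
\end{proof}

\section{Stability on a lattice domain: proof of Theorem \ref{thm:stab}}\label{sec:stab}

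In this section, constants depend only on $A$. Since $h<R$, the functions $\Delta_hU$ and $G$ are supported in $\Omega$. Hence $z=w-U$ solves
\begin{equation}\label{eq:z}
i\partial_tz=\Phi-G,\qquad\Phi:=-\Delta_\Omega z+F(U+z)-F(U).
\end{equation}
For a compact interval $I\subset[0,T]$, we set
\[
\varepsilon=\|z(0)\|_\delta+\int_0^T\|G\|_\delta\,dt,\qquad\Lambda(I)=\varepsilon+\sup_{t\in I}\|z(t)\|_\delta .
\]
For every cylinder $Q\subset[0,T]\times h\Z^d$, we have
\begin{equation}\label{eq:Y}
\|U\|_{Y_h}\ls1,\qquad\|z\|_{Y_h(Q)}\ls1+\|z\|_{X_h(Q)} .
\end{equation}
For $d=2$ this holds because $X_h=Y_h=Z_h$. For $d=3$ it follows from \eqref{eq:A} and \eqref{eq:GN}.

\begin{proposition}[Interior Strichartz estimate]\label{prop:int}
There is $\kappa_0=\kappa_0(A)\in(0,1)$ such that, if $\|U\|_{Z_h(I)}\le\kappa_0$ and $\Lambda(I)\le\kappa_0$, then
\[
\|z\|_{X_h(I\times\{|x|\le2R\})}\ls\Lambda(I).
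\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:stab}, assuming Proposition \ref{prop:int}]
Define the modulated energy
\[
H(t)=\tfrac12\|\nabla_hz\|_{L^2_h}^2+\tfrac14\|U+z\|_{L^4_h}^4-\tfrac14\|U\|_{L^4_h}^4-\langle F(U),z\rangle .
\]
By convexity, $H\ge\frac12\|\nabla_hz\|_{L^2_h}^2$. By \eqref{eq:A} and \eqref{eq:GN}, $H\ls\|z\|_{H^1_h}^2$. Therefore
\[
\mathcal H:=\tfrac12\|z\|_{L^2_h}^2+\delta^2H\sim\|z\|_\delta^2 .
\]

We differentiate the two parts of $\mathcal H$. Since $F(w)-F(U)=|w|^2z+(|w|^2-|U|^2)U$, and $-\Delta_\Omega+|w|^2$ is self-adjoint, \eqref{eq:z} gives
\[
\frac d{dt}\,\frac12\|z\|_{L^2_h}^2=\langle z,iG\rangle-\big\langle z,i(|w|^2-|U|^2)U\big\rangle .
\]
The real-linear map $F'(U)z=2|U|^2z+U^2\bar z$ is symmetric with respect to $\langle\cdot,\cdot\rangle$. Also, $\langle\Phi,\partial_tz\rangle=\langle\Phi,iG\rangle$ by \eqref{eq:z}. Hence
\[
\frac{dH}{dt}=\langle\Phi,iG\rangle+\big\langle F(U+z)-F(U)-F'(U)z,\ \partial_tU\big\rangle .
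\]
Here $|F(U+z)-F(U)-F'(U)z|\ls(|U|+|z|)|z|^2$, and
\[
|\langle\Phi,iG\rangle|\ls\|\nabla_hz\|_{L^2_h}\|\nabla_hG\|_{L^2_h}+\big(\|w\|_{L^6_h}^2+\|U\|_{L^6_h}^2\big)\|z\|_{L^6_h}\|G\|_{L^2_h}\ls\delta^{-2}\|z\|_\delta\|G\|_\delta .
\]
With $W=|U|+\delta^2|\partial_tU|$, we have shown that
\begin{equation}\label{eq:dH}
\frac{d\mathcal H}{dt}\ls\|z\|_\delta\|G\|_\delta+h^d\sum_xW\,(|U|+|z|)\,|z|^2 .
\end{equation}
Note that $W$ is supported in $|x|\le2R$ and that $\|W\|_{Z_h}\le A$.

Let $I=[t_0,t_1]$ satisfy $\|W\|_{Z_h(I)}\le\kappa\le\kappa_0$ and $\Lambda(I)\le\kappa_0$. We integrate \eqref{eq:dH} and use \eqref{eq:H4}, \eqref{eq:Y} and Proposition \ref{prop:int}. This gives
\[
\Lambda(I)^2\ls\|z(t_0)\|_\delta^2+\varepsilon\Lambda(I)+\kappa\Lambda(I)^2 .
\]
Fix $\kappa=\kappa(A)$ so small that the last term can be absorbed. Then, for some $C_1=C_1(A)\ge1$,
\begin{equation}\label{eq:step}
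\Lambda(I)\le C_1\big(\|z(t_0)\|_\delta+\varepsilon\big).
\end{equation}

Divide $[0,T]$ into $n\le1+(A/\kappa)^4$ intervals, on each of which $\|W\|_{Z_h}\le\kappa$. Iterating \eqref{eq:step}, we see that $\Lambda([0,t])\le\kappa_0$ implies $\Lambda([0,t])\le2C_1^n\varepsilon$. If $2C_1^n\varepsilon<\kappa_0$, continuity in $t$ yields $\Lambda([0,T])\le2C_1^n\varepsilon$. Otherwise $\varepsilon\gtrsim1$, and the conclusion follows from $\|z\|_\delta\le A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int}]
Write $\Lambda=\Lambda(I)$. We call a cylinder $Q=J\times B(x_0,\rho)$ \emph{interior} if
\[
J\subset I,\qquad|J|\le4\delta\rho,\qquad|x_0|+2\rho\le3R .
\]
We claim that, for some $K=K(A)$,
\begin{equation}\label{eq:claim}
\|z\|_{X_h(Q)}\le K\Lambda\quad\text{for every interior cylinder }Q.
\end{equation}
The claim implies the proposition. Indeed, $|I|\le T\le\delta R$, so $I\times\{|x|\le2R\}$ is covered by a bounded number of interior cylinders of radius $R/4$.

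We prove \eqref{eq:claim} for $\rho\le4^n\delta$ by induction on $n\ge1$. If $\rho\le4\delta$, then $|J|\le16\delta^2$, and \eqref{eq:GN} gives
\[
\|z\|_{X_h(Q)}\ls|J|^{\frac14}\sup_J\|z\|_{L^2_h}^{\frac12}\|\nabla_hz\|_{L^2_h}^{\frac12}\ls\delta^{\frac12}\Lambda^{\frac12}(\Lambda/\delta)^{\frac12}=\Lambda .
\]
So \eqref{eq:claim} holds in this case for any $K\ge K_0$, where $K_0$ is an absolute constant.

Assume \eqref{eq:claim} for radii up to $4^n\delta$, and let $Q$ be interior with $4\delta<\rho\le4^{n+1}\delta$. The larger cylinder $Q^*=J\times B(x_0,\frac32\rho)$ is covered by $L=L(d)$ cylinders $J'\times B(x',\frac\rho4)$ with $J'\subset J$, $|J'|=\frac14|J|$ and $|x'-x_0|\le\frac32\rho$. They are interior, since $|J'|\le\delta\rho$ and $|x'|+\frac\rho2\le|x_0|+2\rho$. The induction hypothesis thus gives
\begin{equation}\label{eq:rough}
\|z\|_{X_h(Q^*)}\le LK\Lambda .
\end{equation}

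We now use the equation to remove the factor $L$. Choose a smooth $\chi:\R^d\to[0,1]$, equal to $1$ on $B(x_0,\rho)$ and supported in $B(x_0,\frac32\rho)$, with $|\nabla^j\chi|\ls\rho^{-j}$ for $j=1,2$. The lattice points in its support belong to $\Omega$. Hence $f=\chi z$ satisfies, on all of $J\times h\Z^d$,
\[
i\partial_tf+\Delta_hf=g_1+\chi\big(F(U+z)-F(U)\big),\qquad g_1=[\Delta_h,\chi]z-\chi G .
\]
By \eqref{eq:comm} and $\rho>\delta$,
\[
\|g_1\|_{L^1_t(J;L^2_h)}\ls|J|\Big(\frac\Lambda{\rho^2}+\frac\Lambda{\rho\delta}\Big)+\varepsilon\ls\Lambda .
\]
Likewise $\|f\|_{L^2_h}\le\Lambda$ and $\|\nabla_hf\|_{L^2_h}\ls\Lambda/\delta$, while $(h^2|J|)^{1/4}\le\delta$ by \eqref{eq:delta}.

Split the nonlinear term as $g_2+g_3$, according to whether $|z|\le|U|$ or not. Then $|g_2|\ls|U|^2|f|$ and $|g_3|\ls\chi|z|^3$. We use \eqref{eq:H4} in dual form, together with \eqref{eq:Y} and \eqref{eq:rough}. Provided that $LK\Lambda\le1$, we get
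\[
\|g_2\|_{X_h'}\ls\|U\|_{Y_h}\|U\|_{Z_h(I)}\|f\|_{X_h}\ls\kappa_0\|f\|_{X_h},\qquad
\|g_3\|_{Z_h'}\ls\|z\|_{X_h(Q^*)}^2\|z\|_{Y_h(Q^*)}\ls(LK\Lambda)^2 .
\]
Lemma \ref{lem:Stri} now yields, on $J$,
\[
\|f\|_{X_h}\le C_0\big(\Lambda+\kappa_0\|f\|_{X_h}+L^2K^2\Lambda^2\big),
\]
where $C_0=C_0(A)$ does not depend on $K$, $\kappa_0$ or $n$. The left side is finite.

Set $K=\max\{1,K_0,4C_0\}$, and choose $\kappa_0$ with $C_0\kappa_0\le\frac12$ and $L^2K^2\kappa_0\le1$. Then $LK\Lambda\le1$ and $L^2K^2\Lambda^2\le\Lambda$. Therefore $\|z\|_{X_h(Q)}\le\|f\|_{X_h}\le4C_0\Lambda\le K\Lambda$, which closes the induction.
\end{proof}

\section{Approximate solutions on a lattice domain}\label{sec:approx}

Let $u_0,u,w$ be as in Theorem \ref{thm:main}. In this section, all time norms are taken over $[0,T]$, constants may depend on $s$, $M$ and the number of derivatives, and we assume that
\begin{equation}\label{eq:small}
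\delta:=\max\big\{h,\ (h^2T)^{\frac14},\ T/R\big\}\le\tfrac1{100}.
\end{equation}
For a Lebesgue norm $\mathcal B$ in space or in space-time, we write
\[
\|f\|_{\mathcal B,m}=\sum_{j=0}^m\delta^j\|\nabla^jf\|_{\mathcal B}.
\]
A lattice norm of a continuous function on $\R^d$ means the norm of its restriction to $h\Z^d$. The embedding $W^{2,p}\subset C^0$ on each cell and $h\le\delta$ give, for $p\ge2$,
\begin{equation}\label{eq:sample}
\|f\|_{L^p_h}\ls\|f\|_{L^p,2},\qquad\|\nabla_hf\|_{L^2_h}\ls\|\nabla f\|_{L^2,2},\qquad\|f\|_\delta\ls\|f\|_{L^2,3}.
\end{equation}
Let $D=\Delta_h-\Delta$, acting on functions on $\R^d$. By Taylor's formula, $|Df(x)|$ is at most $Ch^2$ times an average of $|\nabla^4f|$ over points within distance $h$ of $x$. Thus
\begin{equation}\label{eq:D}
\|Df\|_{L^p}\ls h^2\|\nabla^4f\|_{L^p},\qquad\|tDf\|_{L^p,m}\ls\|f\|_{L^p,m+4}\quad(0\le t\le T).
\end{equation}

Let $\Pi$ be the Fourier projection onto $|\xi|\le1/\delta$. The cell averages in $d_h$ are not centered, so we use the translate
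\[
u^*(t,x)=u\big(t,x+\tfrac h2(1,\dots,1)\big),
\]
which also solves the NLS. Let $v$ be the solution to \eqref{eq:NLS} with data $v_0=\Pi u^*(0)$. By Lemma \ref{lem:global}, for all $j,m\ge0$ and admissible $(q,r)$,
\begin{equation}\label{eq:v}
\begin{gathered}
\|\nabla^jv\|_{L^q_tL^r_x,m}\ls\|\nabla^jv_0\|_{L^2},\qquad\|v\|_{S,m}\ls\|u_0\|_{H^1},\\
\|\nabla^jF(v)\|_{L^1_tL^2_x,m}\ls\|u_0\|_{H^1}^2\|\nabla^jv_0\|_{L^2}.
\end{gathered}
\end{equation}
Errors will be measured by
\[
\beta=\delta^s\|u_0\|_{H^s}+h^2\|\nabla^2v_0\|_{L^2}+\|u_0\|_{L^2(|x|\ge R/2)} .
\]

\begin{lemma}\label{lem:v}
We have
\begin{equation}\label{eq:close}
\|d_hu-v\|_{L^\infty_tL^2_h}+\|d_hu_0-v_0\|_\delta\ls\beta .
\end{equation}
Moreover, for $\mathcal O=\{|x|>0.92R\}$ and every $m$,
\begin{equation}\label{eq:ext}
\|v\|_{L^\infty_tL^2(\mathcal O),m}+\|v\|_{X(\mathcal O),m}\ls\beta .
\end{equation}
\end{lemma}

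\begin{proof}
Let $\mathcal Af(x)$ be the average of $f$ over $x+[-\frac h2,\frac h2]^d$. On the lattice,
\[
d_hu-v=\mathcal A(u^*-v)+(\mathcal Av-v).
\]
Since $s\ge1$, we have $\|u^*(0)-v_0\|_{L^2,1}\ls\delta^s\|u_0\|_{H^s}$. The operator $\mathcal A$ obeys the bounds \eqref{eq:dh}. Together with \eqref{eq:g1}, this controls the first term in both norms of \eqref{eq:close}. For the second term, we use $\|\mathcal Af-f\|_{L^2}\ls h^2\|\nabla^2f\|_{L^2}$, \eqref{eq:sample} and \eqref{eq:v} to get $\|\mathcal Av-v\|_\delta\ls h^2\|\nabla^2v_0\|_{L^2}$. This proves \eqref{eq:close}.

For \eqref{eq:ext}, consider the half-spaces $\HH_\rho$ with $\mathbf n=\pm\e_j$, and fix an integer $k\ge\max\{s,m,2\}$. We have
\[
\|v_0\|_{L^2(\HH_{0.51R})}\ls\beta,\qquad\delta^k\|\nabla^kv_0\|_{L^2}\ls\delta^s\|u_0\|_{H^s}\le\beta .
\]
As $T/R\le\delta$, Proposition \ref{prop:mass} gives $\|v\|_{L^\infty_tL^2(\HH_{0.52R})}\ls\beta$. By \eqref{eq:interp} with $\lambda=\delta$ and \eqref{eq:v}, this improves to
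\[
\|v\|_{L^\infty_tL^2(\HH_{0.52R}),k}\ls\beta .
\]
Next take $\zeta$ supported in $\HH_{0.52R}$ and equal to $1$ on $\HH_{0.53R}$, with $|\nabla^j\zeta|\ls R^{-j}$. Then
\[
\|[\Delta,\zeta]v\|_{L^1_tL^2_x}\ls\frac T{R\delta}\,\beta\le\beta,
\]
and \eqref{eq:g3} gives $\|v\|_{X(\HH_{0.53R})}\ls\beta$. Using \eqref{eq:interp} and \eqref{eq:v} once more, we get $\|v\|_{X(\HH_{0.53R}),k}\ls\beta$. The $2d$ half-spaces $\HH_{0.53R}$ cover $\mathcal O$, because $0.53\sqrt3<0.92$.
\end{proof}

In the next proposition, the choice $V=v$ leads to the upper bound. The second choice includes the first correction to the dispersion relation and will be used for the lower bound.

\begin{proposition}[Comparison]\label{prop:comp}
Let $V=v$ or $V=v+itDv$, and put $\mathcal R=i\partial_tV+\Delta_hV-F(V)$ on $[0,T]\times\R^d$. Then
\[
\|w-V\|_{L^\infty_tL^2_h}\ls\beta+\|\mathcal R\|_{L^1_tL^2_x,3}.
\]
\end{proposition}

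\begin{proof}
By \eqref{eq:D}, $V$ satisfies the bounds in the first line of \eqref{eq:v}. Since $D$ involves only points within distance $h\le R/100$, it also satisfies \eqref{eq:ext} on $\mathcal O'=\{|x|>0.95R\}$. We apply Theorem \ref{thm:stab} to the restriction $U$ of $\eta_RV$ to the lattice.

We first check \eqref{eq:A}. The bound on $w$ follows from \eqref{eq:dh} and the conservation laws. The bounds on $U$ follow from \eqref{eq:sample} and \eqref{eq:v}. For the time derivative, note that $\|v\|_{L^\infty_{t,x}}\ls\|v\|_{L^\infty_tH^2}\ls\delta^{-1}$. So the equation and \eqref{eq:Moser} give
\[
\delta^2\|\partial_tv\|_{Z,m}\ls\|v\|_{Z,m+2}+\delta^2\|v\|_{L^\infty_{t,x}}^2\|v\|_{Z,m}\ls1 .
\]
Since $\partial_t(tDv)=Dv+tD\partial_tv$, it follows from \eqref{eq:D} that $\delta^2\|\partial_tV\|_{Z,2}\ls1$ for both choices of $V$. Hence \eqref{eq:A} holds with $A\ls1$.

Initially, $w(0)-U(0)=\eta_R(d_hu_0-v_0)$, which is $O(\beta)$ in the norm $\|\cdot\|_\delta$ by \eqref{eq:close}. The error in the equation for $U$ is the restriction of
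\[
G=\eta_R\mathcal R+[\Delta_h,\eta_R]V+(\eta_R-\eta_R^3)F(V).
\]
The last two terms involve $V$ only on $\mathcal O'$. By \eqref{eq:comm} and \eqref{eq:H3},
\begin{align*}
\|[\Delta_h,\eta_R]V\|_{L^1_tL^2_x,3}&\ls\frac T{R\delta}\,\|V\|_{L^\infty_tL^2(\mathcal O'),4}\ls\beta,\\
\|(\eta_R-\eta_R^3)F(V)\|_{L^1_tL^2_x,3}&\ls\|V\|_{S,3}^2\,\|V\|_{X(\mathcal O'),3}\ls\beta .
\end{align*}
In view of \eqref{eq:sample}, Theorem \ref{thm:stab} gives the desired bound for $w-U$. Finally, $\|V-U\|_{L^2_h}\ls\|V\|_{L^2(\mathcal O'),2}\ls\beta$.
\end{proof}

\section{Continuum limit: proof of Theorem \ref{thm:main}}\label{sec:main}

By \eqref{eq:lh} and \eqref{eq:g1}, it suffices to bound the grid error. By time reversal and continuity, we may take $t=T>0$. Define $\delta$ by the maximum in \eqref{eq:small}. If $\delta>\frac1{100}$, the estimate follows from $\|d_hu(T)-w(T)\|_{L^2_h}\le2\|u_0\|_{L^2}$.

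Otherwise we apply Proposition \ref{prop:comp} with $V=v$, for which $\mathcal R=Dv$. By \eqref{eq:close}, \eqref{eq:D} and \eqref{eq:v},
\[
\|d_hu(T)-w(T)\|_{L^2_h}\ls\delta^s\|u_0\|_{H^s}+h^2\|\nabla^2v_0\|_{L^2}+h^2T\|\nabla^4v_0\|_{L^2}+\|u_0\|_{L^2(|x|\ge R/2)} .
\]
On the Fourier support of $v_0$ we have $h|\xi|\le1$ and $h^2T|\xi|^4\le1$. Hence
\[
h^2\|\nabla^2v_0\|_{L^2}\ls h^{\min\{s,2\}}\|u_0\|_{H^s},\qquad h^2T\|\nabla^4v_0\|_{L^2}\ls(h^2T)^{\min\{\frac s4,1\}}\|u_0\|_{H^s}.
\]
Also $\delta^s\le h^{\min\{s,2\}}+(h^2T)^{\min\{s/4,1\}}+(T/R)^s$. This proves the theorem.\qed

\begin{proof}[Proof of Corollary \ref{cor:energy}]
All limits below are uniform for $|t|\le T$. Put $g=d_hu(t)$ and $z=w(t)-g$. Then $z$ is bounded in $H^1_h$, and $z\to0$ in $L^2_h$ by Theorem \ref{thm:main}. By \eqref{eq:GN}, $z\to0$ in $L^4_h$ as well.

By \eqref{eq:g2}, $F(u)\in L^1(\R;H^1)$. Duhamel's formula then shows that the part of $u(t)$ with frequencies $|\xi|>N$ tends to zero in $H^1$ as $N\to\infty$, uniformly in $t\in\R$. So the orbit of $u$ is arbitrarily close in $H^1$ to bounded subsets of $H^2$. For $f$ in such a subset,
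\[
E_h(d_hf)=E(f)+O(h),\qquad|\langle\nabla_hd_hf,\nabla_hz\rangle|=|\langle\Delta_hd_hf,z\rangle|\ls\|z\|_{L^2_h},
\]
where $E$ is the energy on $\R^d$. Both $E$ and $E_h\circ d_h$ are Lipschitz on bounded subsets of $H^1$, uniformly in $h$. By approximation, $E_h(g)\to E(u_0)$ and $\langle\nabla_hg,\nabla_hz\rangle\to0$.

Moreover $\|w_0-d_hu_0\|_{H^1_h}\to0$, so $E_h(w(t))=E_h(w_0)\to E(u_0)$. Consequently
\[
\tfrac12\|\nabla_hz\|_{L^2_h}^2=E_h(w(t))-E_h(g)+o(1)\to0 .\qedhere
\]
\end{proof}

\section{Optimality: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first show that, for small data, neither the nonlinearity nor the boundary can cancel the error caused by the discrete dispersion relation.

\begin{lemma}\label{lem:lower}
Let $k\ge8$. There are $a_0\in(0,1]$ and $c,C>0$, depending only on $k$, with the following property. If \eqref{eq:small} holds, $u_0\in H^k$ is supported in $|x|<\frac12$ and $\|u_0\|_{H^1}\le a_0$, then
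\[
\|u(T)-\ell_hw(T)\|_{L^2}\ge c\,h^2T\|\nabla^4u_0\|_{L^2}-C\big\{h+(h^2T)^2\|u_0\|_{H^8}+\delta^k\|u_0\|_{H^k}\big\}.
\]
\end{lemma}

\begin{proof}
We use Section \ref{sec:approx} with $M=1$ and $s=k$, so that $\beta\ls h+\delta^k\|u_0\|_{H^k}$. Put $\Theta=h^2T\|\nabla^4v_0\|_{L^2}$. For $V=v+itDv$, a direct calculation gives
\[
\mathcal R=itD^2v+itDF(v)+F(v)-F(V).
\]
By \eqref{eq:H3},
\[
\|F(v)-F(V)\|_{L^1_tL^2_x,3}\ls\big(\|v\|_{S,3}^2+\|V\|_{S,3}^2\big)\|tDv\|_{X,3}.
\]
Hence \eqref{eq:D} and \eqref{eq:v} give $\|\mathcal R\|_{L^1_tL^2_x,3}\ls(h^2T)^2\|u_0\|_{H^8}+a_0^2\Theta$. By Proposition \ref{prop:comp} and \eqref{eq:close},
\begin{equation}\label{eq:expansion}
\|w(T)-d_hu(T)-iTDv(T)\|_{L^2_h}\ls\beta+(h^2T)^2\|u_0\|_{H^8}+a_0^2\Theta .
\end{equation}
By Duhamel's formula, \eqref{eq:sample}, \eqref{eq:D} and \eqref{eq:v},
\begin{equation}\label{eq:lin}
\|TD(v(T)-e^{iT\Delta}v_0)\|_{L^2_h}\ls h^2T\|\nabla^4F(v)\|_{L^1_tL^2_x,2}\ls a_0^2\Theta .
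\end{equation}

The function $De^{iT\Delta}v_0$ has Fourier support in $|\xi|\le1/h$. By Parseval's identity, its $L^2_h$-norm therefore equals its $L^2$-norm. On this support, the symbol of $D$ satisfies
\[
\sum_j\Big(\xi_j^2-\frac{2-2\cos h\xi_j}{h^2}\Big)\gtrsim h^2|\xi|^4 .
\]
Thus $\|TDe^{iT\Delta}v_0\|_{L^2_h}\gtrsim\Theta$. For small $a_0$, this dominates the terms $a_0^2\Theta$ in \eqref{eq:expansion} and \eqref{eq:lin}. Since $h^2T\le\delta^4$, we also have $\Theta\ge h^2T\|\nabla^4u_0\|_{L^2}-C\delta^k\|u_0\|_{H^k}$. The lemma now follows from \eqref{eq:lh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Denote the left side of \eqref{eq:sharp} by $\Err$. The upper bound follows from Theorem \ref{thm:main}, conservation of mass, and $\|u_0\|_{L^2(|x|\ge R/2)}\le(R/2)^{-\mu}M$.

For the lower bound, we treat the four terms separately. Let $k=\max\{8,s\}$, and fix a real $\phi\in C_c^\infty(\{|x|<\frac12\})$ with $\|\phi\|_{L^2}=1$. For $\lambda\ge1$, put
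\[
\phi_\lambda(x)=a\lambda^{-s}e^{i\lambda x_1}\phi(x).
\]
We fix $a=a(s,\mu,M)>0$ so small that $\|\phi_\lambda\|_{H^{s,\mu}}\le M$ and $\|\phi_\lambda\|_{H^1}\le a_0$ for all $\lambda\ge1$, and that the same holds for $a\phi$.

\emph{Step 1: $\Err\gtrsim R^{-\mu}$.} Take $u_0=cR^{-\mu}\phi(\cdot-5R\e_1)$, with $c>0$ small enough that $\|u_0\|_{H^{s,\mu}}\le M$. Then $w_0=0$, so the error equals $cR^{-\mu}$.

\emph{Step 2: $\Err\gtrsim h$.} We look at $t=0$. For $u_0=a\phi$ and $h\le\frac14$, we have $w_0=d_hu_0$. Taylor's formula gives
\[
\ell_hw_0-u_0=\frac{ah}2\sum_j\partial_j\phi+O(h^2)\quad\text{in }L^2 .
\]
This proves the claim for $h$ below some constant $h_0$. For $h\ge h_0$, take instead a fixed small nonzero $u_0\in C_c^\infty((0,h_0)^d)$ with integral zero. Then $w_0=0$.

\emph{Step 3: $\Err\gtrsim\min\{1,T/R\}^s$.} Take $u_0=\phi_\lambda$. By Galilean invariance, $|u(t,x)|=|\tilde u(t,x-2\lambda t\e_1)|$, where $\tilde u$ is the solution with data $a\lambda^{-s}\phi$. By \eqref{eq:g1}, $\|\nabla\tilde u\|_{L^\infty_tL^2_x}\le C_1\|u_0\|_{L^2}$ with $C_1$ independent of $\lambda$. Apply \eqref{eq:flux} with $\mathbf n=-\e_1$, $\rho=1$ and $\gamma=4C_1T$ to get
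\[
\|\tilde u(T)\|_{L^2(x_1<-1-4C_1T)}\le\tfrac12\|u_0\|_{L^2}.
\]
Choose $\lambda=1+2C_1+3R/T$. Then $5R-2\lambda T<-1-4C_1T$, so $\|u(T)\|_{L^2(x_1\le5R)}\le\frac12\|u_0\|_{L^2}$. On the other hand, $\ell_hw(T)$ vanishes for $x_1>5R$, because $\Omega$ is the cube \eqref{eq:cube}. Hence
\[
\Err\ge\tfrac12\|u_0\|_{L^2}=\tfrac a2\lambda^{-s}\gtrsim\min\{1,T/R\}^s .
\]

\emph{Step 4: $\Err\gtrsim\min\{1,h^2T\}^{\min\{s/4,1\}}$.} Write $\nu=(h^2T)^{1/4}$ and $\omega=\max\{h,T/R\}$, so that $\delta=\max\{\nu,\omega\}$. Steps 2 and 3 show that
\begin{equation}\label{eq:known}
\Err\gtrsim h+\min\{1,\omega\}^s .
\end{equation}
Let $\theta\le\frac1{100}$ be a small constant, to be chosen below. Since $\Err$ is nondecreasing in $T$, we may assume $\nu\le\theta$. Set $\lambda=\theta/\nu$ if $s\le4$, and $\lambda=1$ if $s>4$. In both cases $\lambda\ge1$ and $\nu\lambda\le\theta$, and the claim amounts to
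\begin{equation}\label{eq:goal}
\Err\gtrsim\lambda^{-s}(\nu\lambda)^4 .
\end{equation}

If $\omega\lambda\ge\frac1{100}$, then \eqref{eq:known} gives $\Err\gtrsim\lambda^{-s}$, and \eqref{eq:goal} follows. Otherwise \eqref{eq:small} holds, and we apply Lemma \ref{lem:lower} to $u_0=\phi_\lambda$. Since $|\hat\phi|$ is even, Jensen's inequality gives $\|\partial_1^4\phi_\lambda\|_{L^2}\ge a\lambda^{4-s}$. Moreover
\[
\|\phi_\lambda\|_{H^8}\ls\lambda^{8-s},\qquad\|\phi_\lambda\|_{H^k}\ls\lambda^{k-s},\qquad(\delta\lambda)^k\le(\nu\lambda)^8+(\omega\lambda)^s .
\]
Therefore, with constants independent of $\theta$,
\[
\Err\ge(c-C\theta^4)\,\lambda^{-s}(\nu\lambda)^4-C(h+\omega^s).
\]
Choose $\theta$ so that $C\theta^4\le c/2$. By \eqref{eq:known}, the last term is $O(\Err)$. This proves \eqref{eq:goal} and completes the proof.
\end{proof}

\end{document}
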